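\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\Pic{\operatorname{Pic}}
\def\Br{\operatorname{Bch}}

\begin{document}

\title[Frobenius-periodic bundles have density zero]{The Frobenius action on vector bundles over a general curve: periodic bundles have density zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general curve of genus $g\geq3$ over a finite field $\F_q$ of characteristic $p$, and let $r\geq2$, with $p\nmid 2r$. The bundles that become trivial on an \'etale cover of $X$ are known to be Zariski dense in the moduli space of rank $r$ bundles with trivial determinant. We prove that their proportion among the $\F_{q^m}$-points tends to $0$. The main geometric step is that no hypersurface of the moduli space is periodic under the action of Frobenius.
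\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $k=\overline{\F}_p$, and let $X$ be a smooth, projective and connected curve of genus $g$ over $k$, with a model over $\F_q$, $q=p^N$. Write $J$ for its Jacobian and $S$ for the moduli space of semistable bundles of rank $r\geq2$ with trivial determinant. A subscript $s$ indicates the $p^s$-twist. Pull-back by the relative Frobenius $X\to X_1$ gives the generalized Verschiebung $V:S_1\dashrightarrow S$. Composing $N$ such maps gives a rational self-map $\Phi$ of $S$, defined over $\F_q$.

By a theorem of Lange and Stuhler \cite{LS}, a stable bundle is \emph{\'etale trivializable}, that is, comes from a representation $\pi_1(X)\to{\rm GL}_r(k)$, exactly when it is periodic under $\Phi$. This is the motivation for the explicit equations of $V$ found in rank $2$, small genus and small characteristic by Laszlo and Pauly \cite{LP} and by Ducrohet \cite{Du}. The degree of $V$ in rank $2$ is computed in \cite{Os,KW,Zh}, and periodic bundles on elliptic curves are counted in \cite{LT}.

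One would like to know how much of $S$ is accounted for by the fundamental group. Ducrohet and Mehta \cite{DM} proved that the periodic bundles are Zariski dense. For line bundles more is true. The periodic ones are those of order prime to $p$, and their proportion in $J(\F_{q^m})$ is bounded below when $p\nmid m$. Our main result is that higher rank behaves in the opposite way.

\begin{theorem}\label{main}
Let $g\geq3$, $r\geq2$ and $p\nmid2r$. There is a dense open subset of the moduli space of genus $g$ curves in characteristic $p$ such that, for every curve $X/\F_q$ in this subset,
$$\lim_{m\to\infty}\frac{\#\{[E]\in S(\F_{q^m})\mid E\text{ is \'etale trivializable}\}}{\#S(\F_{q^m})}=0.$$
For each fixed $n$, the same holds for the bundles whose $n$-th Frobenius pull-back is \'etale trivializable.
\end{theorem}

The proof rests on the absence of invariant hypersurfaces, which we obtain under explicit hypotheses on the curve.

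\begin{theorem}\label{hyp}
Assume that $X$ is ordinary and that $J$ has no elliptic isogeny factor over $k$. Assume that $g\geq4$, or that $g=3$ and $X$ is not hyperelliptic. Then, for every $r\geq2$, no hypersurface of $S$ is mapped into itself by an iterate of $\Phi$.
\end{theorem}

The condition on the genus is needed. For $r=2$, the Kummer surface is an invariant hypersurface in genus $2$, and so is the fixed locus of the hyperelliptic involution in genus $3$. Theorem \ref{main} leaves open the case of genus $2$, and it does not determine the density of the larger set of strongly semistable bundles.

Statements like Theorem \ref{main} are known for many self-maps of $\mathbb P^1$ \cite{JKMT,BJKL}. From that subject we take the reduction to iterated monodromy groups, the martingale method of Jones \cite{Jo}, and the idea of mixing up to a bounded delay, due to Fari\~na-Asategui and Radi \cite{FR,Rad}. The new work consists in controlling the monodromy of $\Phi$, a map with base points whose equations are unknown. We do this near the sums of line bundles, where $V$ is governed by Raynaud's theta divisor (see \cite{Du2} for this relation in rank $2$).

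Section 3 proves Theorem \ref{hyp}. Section 4 shows that the branch divisors of $\Phi$ have infinite orbits. Section 5 produces many rational pairs of sheets, and Section 6 concludes.

\section{Split bundles and Raynaud's divisor}

In this section, $X$ is an ordinary curve of genus $g\geq3$ over any algebraically closed field of odd characteristic. The letter $V$ also denotes Frobenius pull-back on Jacobians and on moduli stacks, and $\theta$ is the class of the principal polarization.

\subsection{The moduli space}
The variety $S$ is normal, projective and locally factorial, with Picard group $\Z$ \cite{Ho}. Let $\cM$ be the smooth stack of ${\rm SL}_r$-bundles. The non-stable locus has codimension at least $2$ in both $S$ and $\cM$.

\begin{lemma}\label{simply}
The stable locus $S^s$ is simply connected.
\end{lemma}

\begin{proof}
By purity, a connected \'etale cover of $S^s$ gives an \'etale cover of the smooth stack of all bundles whose determinant is isomorphic to $\O_X$. Let $L$ have large degree, and let $\mathbb P$ be the projective space of extensions of $L^{r-1}$ by $(L^{-1})^{\oplus(r-1)}$. The cover becomes trivial on $\mathbb P$. On the other hand, the fibre of $\mathbb P\dashrightarrow S^s$ over $E$ is the image of a non-empty open subset of $H^0(E\otimes L)^{r-1}$, so it is irreducible. The cover therefore has degree $1$.
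\end{proof}

Let $T$ be the kernel of the sum map $J^r\to J$. For $t=(L_1,\dots,L_r)$, put $E_t=\bigoplus L_i$ and $\alpha_{ij}(t)=L_i\otimes L_j^{-1}$. The map $T\to S$ is finite, and we write $\Delta\cap T$ for the inverse image of $\Delta\subset S$. A hypersurface $\Delta$ is ample, so $\Delta\cap T$ is either $T$ or a non-empty divisor.

\subsection{The divisor $\Theta_B$}
Let $B=F_*\O_X/\O_{X_1}$. Raynaud \cite{Ra} showed that the condition $H^0(B\otimes L)\neq0$ defines a symmetric divisor $\Theta_B\subset J_1$ of class $(p-1)\theta$. It is the divisor of the determinant of $R\Gamma(L)\to R\Gamma(F^*L)$. Since $X$ is ordinary, it has the \emph{Dirac property} (see \cite{To}):
$$\Theta_B\cap\ker V=\ker V\setminus\{0\}.$$

\begin{lemma}\label{dirac}
The divisor $\Theta_B$ is reduced, and each of its components meets $\ker V$.
\end{lemma}

\begin{proof}
We claim that only one line bundle $\mathcal L$ of class $(p-1)\theta$ has a section $s$ whose divisor has the Dirac property. Let $\Theta'\subset J$ be an effective divisor of class $\theta$. Then $V^*\O(\Theta')\otimes\mathcal L^{-1}$ has class $\theta$; let $s'$ be its non-zero section. The trace of $ss'$ under the \'etale map $V$ is a section of $\O(\Theta')$ with value $s(0)s'(0)$ at the origin. Hence $0\in\Theta'$ implies $s'(0)=0$.

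Let $W\subset\Pic^\theta(J)$ and $W_1\subset\Pic^\theta(J_1)$ parametrize the divisors through $0$. We have shown that $V^*W-\mathcal L\subset W_1$, and equality holds since both are irreducible divisors. No non-zero translation preserves the theta divisor $W_1$, which proves the claim.

If a component $D$ of $\Theta_B$ were multiple or missed $\ker V$, replacing one copy of $D$ by a general translate would contradict the claim.
\end{proof}

Let $R\subset\cM_1$ be the divisor of the Jacobian determinant of $V:\cM_1\to\cM$. The tangent map is the pull-back on $H^1(\mathfrak{sl}(E))$, so
\begin{equation}\label{ram}
R|_{T_1}=2\sum_{i<j}\alpha_{ij}^*\Theta_B .
\end{equation}
In particular, $V$ is dominant and separable. The maps $\alpha_{ij}:T\to J$ are smooth, so all multiplicities in \eqref{ram} equal $2$. If the general bundle of a prime divisor $\Delta\subset S_1$ lies in $R$, we write $\Delta\subset R$; then $\Delta|_{T_1}\leq R|_{T_1}$. Otherwise $V$ is \'etale at the generic point of $\Delta$, and $V(\Delta)$ is a divisor. Images are always understood to be closures.

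\subsection{Images of divisors in abelian varieties}
Call a prime divisor of an abelian variety \emph{special} if it is a translate of an abelian subvariety.

\begin{lemma}\label{growth}
Let $A$ be a polarized ordinary abelian variety. Let $D\subset A_n$ be a non-special prime divisor whose stabilizer has $c$ components. Then $\deg V^n(D)\geq p^n\deg D/c$.
\end{lemma}

\begin{proof}
If $d=\dim A$, then $\deg V^n_*D=p^{n(d-1)}\deg D$. The degree of $D\to V^n(D)$ is the number of points of $\ker V^n$ stabilizing $D$. The stabilizer has dimension at most $d-2$, so this number is at most $cp^{n(d-2)}$.
\end{proof}

\section{The action of Frobenius near the split bundles}

We return to a curve $X/\F_q$.

\begin{proposition}\label{notT}
Assume that $X$ is ordinary and that $\Theta_B$ has no special component. Assume that $g\geq4$, or that $g=3$ and $X$ is not hyperelliptic. If a hypersurface $\Delta\subset S$ is mapped into itself by an iterate of $\Phi$, then $\Delta\cap T\neq T$.
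\end{proposition}

We keep these hypotheses throughout the section, and we replace $q$ by a power whenever convenient. Let $F_q$ be the Frobenius $k$-endomorphism of $X$, and let $\phi=F_q^*$ be the induced \'etale endomorphism of $J$, of $T$ or of $A=J^r$. We may assume that $X(\F_q)\neq\emptyset$ and that $\phi^*$ is multiplication by $q$ on the N\'eron--Severi group of $J$.

\subsection{The normal bundle as a difference module}
Let $\cP$ be the Poincar\'e bundle on $X\times J$, normalized at a rational point, and let $\cH=R^1{\rm pr}_{J*}\cP$. This sheaf has rank $g-1$ and first Chern class $\theta$. It has projective dimension $1$ and is locally free away from $0$, so it is reflexive. The isomorphism $(F_q\times1)^*\cP\cong(1\times\phi)^*\cP$ gives a map $h:\cH\to\phi^*\cH$. Its determinant has divisor
$$\Xi=\sum_{i=0}^{N-1}(V^i)^*\Theta_B,$$
with the appropriate twists of $\Theta_B$. On $A$, put $\cH_{ij}=\alpha_{ij}^*\cH$ and $\cN=\bigoplus_{i\neq j}\cH_{ij}$, and write $h$ for the induced maps. Call the components of the divisors $\alpha_{ij}^*\Xi$ \emph{degenerate}.

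Let $D$ be a component of $(V^i)^*\Theta_B$. By Lemma \ref{dirac}, $V^j(D)$ contains $0$ for all $j>i$, whereas $0\notin\Theta_B$. Hence $\Xi$ is reduced, and no $\phi^n(D)$ with $n\geq1$ is a component of $\Xi$. By Lemma \ref{growth}, the $\phi^n(D)$ are pairwise distinct.

\begin{lemma}\label{regular}
Let $\Sigma$ be a finite set of prime divisors of $A$. Assume that $D\in\Sigma\Leftrightarrow\phi(D)\in\Sigma$ for every non-degenerate $D$. Then $\Sigma$ is empty.
\end{lemma}

\begin{proof}
If $D$ is degenerate, the forward orbit of $\phi(D)$ is infinite and non-degenerate, so $\phi(D)\notin\Sigma$. Therefore $\phi^*\Sigma\leq\Sigma$ as divisors. But $\phi^*$ multiplies degrees by $q$.
\end{proof}

\begin{lemma}\label{homog}
A reflexive sheaf $\cU$ on $J$ or $A$ with $\cU\cong\phi^*\cU$ is a direct sum of line bundles in $\Pic^0$.
\end{lemma}

\begin{proof}
It is invariant under translation by the dense subgroup $\bigcup_n\ker\phi^n$, so it is locally free. The translations preserving it form a constructible subgroup, so it is homogeneous. It is thus a sum of unipotent bundles twisted by elements of $\Pic^0$ \cite{Mu}. The dual of $\phi$ is Frobenius, so $\phi^*$ vanishes on $H^1(\O)$. Hence a power of $\phi^*$ trivializes each unipotent bundle.
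\end{proof}

Let $K=k(A)$. A \emph{module} will be a finite-dimensional $K$-vector space $M$ with an isomorphism $M\cong\phi^*M$. The generic fibre of $\cH_{ij}$ is a module, denoted by the same letter.

\begin{lemma}\label{simple}
\textup{(1)} The module $\cH_{12}$ is simple.

\textup{(2)} Let $\beta\in\Pic^0(A)$, with an isomorphism $\beta\cong\phi^*\beta$. If $\cH_{12}\otimes\beta\cong\cH_{12}$ as modules, then the line bundle $\beta$ is trivial. If $\cH_{12}\otimes\beta\cong\cH_{21}$, then $X$ is hyperelliptic.
\end{lemma}

\begin{proof}
(1) Write $A=J\times J^{r-1}$, with first projection $\alpha_{12}$. Restrict a proper non-zero submodule to $J\times\{t'\}$, where $t'$ is a general periodic point. After enlarging $q$, we get a saturated subsheaf $0\neq\cS\subsetneq\cH$ with $h(\cS)\subset\phi^*\cS$. Let $\cQ=\cH/\cS$, of rank $e$.

For $x\in X$, the sequence $0\to\cP\to\cP(x)\to\cP_x\to0$ gives a non-zero map $\cP_x\to\cH$. These maps span the generic fibre. So $\det\cQ\otimes\cP_{x_1}^{-1}\otimes\dots\otimes\cP_{x_e}^{-1}$ is effective for general $x_1,\dots,x_e$. If $\det\cQ$ were not ample, all effective line bundles in its class would be trivial on a fixed non-zero abelian subvariety. This is impossible, because the $\cP_x$ generate $\Pic^0(J)$. Thus $c_1(\cQ)$ is ample, and $c_1(\cQ)^g\geq g!=\theta^g$.

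The divisor of $\det(h|_\cS)$ is effective, of class $(q-1)c_1(\cS)$. Expanding $\theta^g=(c_1(\cQ)+c_1(\cS))^g$ shows that this divisor is zero. Since $\cS$ is reflexive, $h:\cS\to\phi^*\cS$ is an isomorphism, and Lemma \ref{homog} applies to $\cS$.

It follows that ${\rm pr}_{X*}(\cP\otimes\cS^\vee)=0$ and that $\mathcal T=R^1{\rm pr}_{X*}(\cP\otimes\cS^\vee)$ is a torsion sheaf. The inclusion $\cS\subset\cH$ is a non-zero element
$$s\in H^1(X\times J,\cP\otimes\cS^\vee)=H^0(X,\mathcal T).$$
Let $I\subset\O_X$ be its annihilator. By flatness, $(F_q\times1)^*s$ has annihilator $F_q^*I$. The invariance of $\cS$ identifies this element with $(1\times\phi)^*s$, which is killed by $I$. So $I\subset F_q^*I$. Comparing colengths gives $I=\O_X$, a contradiction.

(2) Apply Lemma \ref{regular} to the divisors along which the given map is not an isomorphism of sheaves. By reflexivity, it is an isomorphism of sheaves everywhere. The Leray sequence over $X$ and the maps $\cP_x\to\cH$ show that
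$$\{\beta'\in\Pic^0(A)\mid{\rm Hom}(\beta',\cH_{12})\neq0\}=\{\alpha_{12}^*\cP_x\mid x\in X\}.$$
This is a copy of the Abel--Jacobi curve, and for $\cH_{21}$ we get its negative. No non-zero translation preserves this curve, and it is a translate of its negative only if $X$ is hyperelliptic.
\end{proof}

\subsection{From difference modules to algebraic groups}
A $\phi$-invariant rational function on $A$ is invariant under $\bigcup\ker\phi^n$, hence constant. The modules therefore form a Tannakian category over $k$, and the subcategory generated by $\cN$ is neutral \cite{De}. Choose a fibre functor, and let $H_{ij}$ be its value on $\cH_{ij}$. Let $\cG\subset\prod{\rm GL}(H_{ij})$ be the Tannaka group scheme, and let $\cG_0$ be the neutral component of $\cG_{\rm red}$. Comparison with the forgetful functor gives a $\cG$-torsor $Z$ of frames of $\cN$ over $K$, with $h(Z)=\phi^*Z$.

\begin{lemma}\label{group}
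\textup{(1)} The group $\cG_0$ acts irreducibly on each $H_{ij}$, and is therefore reductive. If $H_{12}\cong H_{21}$ as $\cG_0$-modules, then $X$ is hyperelliptic.

\textup{(2)} For some $e>0$, there is a cocharacter $\lambda$ of $\cG_0$ that has weights $(e,0,\dots,0)$ on $H_{12}$ and on $H_{21}$, and is trivial on the other $H_{ij}$.
\end{lemma}

\begin{proof}
(1) The finite $K$-scheme $Z/\cG_0$ is isomorphic to its pull-back by $\phi$. Let $K'$ be one of its residue fields. As $\phi$ is separable, we have $K'\cong\phi^*K'$ after passing to an iterate. Over $K'$, the torsor $Z$ reduces to $\cG_0$ compatibly with $h$. A subrepresentation of $H_{12}$ thus gives an $h$-stable $K'$-subspace of $\cH_{12}\otimes K'$.

By Lemma \ref{homog}, the integral closure of $\O_A$ in $K'$ is a sum of line bundles $\beta\in\Pic^0(A)$. Each occurs once, since a numerically trivial line bundle on an integral projective variety has $h^0\leq1$. After a further iteration, each summand is a submodule. By Lemma \ref{simple},
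$$\cH_{12}\otimes K'=\bigoplus_\beta\cH_{12}\otimes\beta$$
is a sum of pairwise non-isomorphic simple modules. A non-zero submodule contains a summand, and each summand spans the whole space over $K'$. This proves irreducibility. If $H_{12}\cong H_{21}$, then $\cH_{21}$ is isomorphic to a summand, and Lemma \ref{simple}(2) applies.

(2) Let $\Sigma$ be the finite set of prime divisors $D$ such that the closure of $Z$ in the frame bundle of $\cN$ over $\O_{A,D}$ has empty special fibre. Lemma \ref{regular} shows that $\Sigma$ is empty.

Take a component $D$ of $\alpha_{12}^*\Xi$. Over some complete discrete valuation ring $\mathfrak o$ dominating $\O_{A,D}$, both $Z$ and $\phi^*Z$ contain integral frames. In these frames, $h$ is a point $\gamma$ of $\cG$ over the fraction field. Changing one frame by an element of $\cG(k)$, we may assume that $\gamma$ lies in $\cG_0$.

Since $\Xi$ is reduced and symmetric, $\gamma$ has elementary divisors $(\pi^e,1,\dots,1)$ on $H_{12}$ and on $H_{21}$. Here $\pi$ is a uniformizer and $e$ is the ramification index. On the other summands, $\gamma$ is invertible over $\mathfrak o$. The Cartan decomposition $\gamma\in\cG_0(\mathfrak o)\lambda(\pi)\cG_0(\mathfrak o)$ gives $\lambda$.
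\end{proof}

\begin{lemma}\label{semi}
Every $\cG_0$-semi-invariant polynomial $f$ on $\bigoplus H_{ij}$ is constant.
\end{lemma}

\begin{proof}
Suppose that $f$ depends on $H_{12}\oplus H_{21}$, say. Write the variables as $(x,x')\in H_{12}$, $(y,y')\in H_{21}$ and $z$, where $x$ and $y$ are the coordinates of $\lambda$-weight $e$.

A multiple of $\lambda$ is the sum of a central cocharacter and a cocharacter of the derived group. The latter fixes $f$. The former acts on each $H_{ij}$ by scalars, which can be read off from determinants. Comparing weights, we find that $f$ is homogeneous of some degree $w>0$ in $(x,y)$, and of degree $(g-1)w$ on $H_{12}\oplus H_{21}$. Its degree in $(x',y')$ is $j=(g-2)w$.

Let $U$ be the unipotent subgroup generated by the root groups of negative $\lambda$-weight, and let $P$ be the opposite parabolic subgroup. The group $U$ acts by maps
$$(x',y')\longmapsto(x'+xu,\ y'+yu').$$
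The pairs $(u,u')$ that occur form a closed subgroup stable under scaling, hence a vector space. The set $UP$ is dense in $\cG_0$, and $P$ preserves the two lines of weight $e$. By irreducibility, our vector space projects onto both factors. It therefore contains the graph of an isomorphism, and we may choose coordinates so that it contains all pairs $(u,u)$.

Taking $u=-x'/x$ gives
$$f=x^{-j}\sum_{|I|=j}c_I(x,y,z)\,(xy'-yx')^I,$$
where the $c_I$ have degree $w$ in $(x,y)$. Setting $y'=0$ shows that $x^j$ divides every $c_I$. Hence $j\leq w$, which is a contradiction when $g\geq4$.

If $g=3$, we get $f=c(z)(xy'-yx')^j$. The connected group $\cG_0$ then preserves the form $xy'-yx'$ up to scalars. Thus $H_{21}\cong H_{12}\otimes\chi$ for a character $\chi$. The line bundle $\det\cH_{21}\otimes\det\cH_{12}^{-1}$ lies in $\Pic^0(A)$, and $h$ is an isomorphism on it because $\Xi$ is symmetric. Over $\overline\F_p$, such a module has finite order. So $\chi$ is trivial on $\cG_0$, and $X$ is hyperelliptic by Lemma \ref{group}(1). This was excluded.
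\end{proof}

\begin{proof}[Proof of Proposition \ref{notT}]
We may assume that $\Delta$ is reduced and that $\Phi(\Delta)\subset\Delta$. Its equation $\sigma$, seen on the semistable part of $\cM$, then divides $\Phi^*\sigma$ near the split bundles.

At a point $E_t$ with pairwise distinct $L_i$, the stack of torsors under the diagonal torus is unramified over $\cM$. Its normal space is $\bigoplus_{i\neq j}H^1(L_iL_j^{-1})=\cN_t$, and $\Phi$ acts on normal spaces by $h$. If $\Delta\cap T=T$, the initial form $f$ of $\sigma$ is a polynomial of positive degree on the generic fibre of $\cN|_T$. Since $h$ is generically bijective, the initial form of $\Phi^*\sigma$ is $h^*\phi^*f$, and $f$ divides it. So $h$ maps the hypersurface $f=0$ into itself.

The isogeny $J\times T\to A$ commutes with $\phi$ and with the $\alpha_{ij}$. Taking images, we get an invariant hypersurface in the generic fibre of $\cN$ over $A$. Its reduced equation $\hat f$ divides $h^*\phi^*\hat f$, which has the same degree. Thus $\hat f$ spans a submodule of a positive symmetric power of $\cN^\vee$, contradicting Lemma \ref{semi}.
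\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Neither $J$ nor $T$ has a special divisor. If $\Phi^n(\Delta)\subset\Delta$, then $\Delta\cap T$ is a non-empty divisor by Proposition \ref{notT}. It is mapped into itself by $\phi^n$, contradicting Lemma \ref{growth}.
\end{proof}

\section{The branch divisors for a general curve}

From now on, $p\nmid2r$. Let $\Psi:S'\dashrightarrow S$ be a separable, generically finite map of normal projective varieties. Let $\Br(\Psi)$ be the finite set of prime divisors of $S$ over whose generic point $\Psi$ is not finite \'etale. Thus $\Delta\in\Br(\Psi)$ if some extension of ${\rm ord}_\Delta$ to the function field of $S'$ is ramified, or has centre of codimension at least $2$. One has
\begin{equation}\label{comp}
\Br(\Psi\circ\Psi')\subset\Br(\Psi)\cup\Psi(\Br(\Psi')).
\end{equation}

For a subvariety $\Delta$ of $S$ or $T$, put $\Delta^{[n]}=V^n(\Delta_n)$. This is its image under the $n$-th absolute Frobenius pull-back. Call a prime divisor $\Delta\subset S$ \emph{persistent} if all the $\Delta^{[n]}$ are divisors. Call it \emph{wobbly} if its geometric generic bundle has a non-zero nilpotent Higgs field.

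\subsection{Two kinds of branch divisors}

\begin{lemma}\label{kinds}
If $X$ is ordinary, every $\Delta\in\Br(V)$ is persistent or wobbly.
\end{lemma}

\begin{proof}
Suppose first that $\Delta=V(\Delta')$ for a prime divisor $\Delta'\subset R$. By \eqref{ram} and Lemma \ref{dirac}, $\Delta\cap T$ contains a component $D$ of $\alpha_{ij}^{-1}(D_0)$, for some pair $i,j$ and some prime divisor $D_0\ni0$. For all $n$, the image of $D^{[n]}$ under $\alpha_{ij}$ contains $0$, and its image under any root other than $\pm\alpha_{ij}$ is $J$. By \eqref{ram}, the twist of $\Delta^{[n]}$ is never contained in $R$. By induction, $\Delta$ is persistent.

Otherwise, an extension $w$ of ${\rm ord}_\Delta$ has centre of codimension at least $2$. Over a discrete valuation ring dominating $w$, we have a family $E$ of stable bundles specializing to the generic point of $\Delta$, and $E\cong F^*E'$ over the fraction field. Let $\nabla$ be the canonical connection of $F^*E'$.

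If $\nabla$ were integral on $E$, Cartier descent would extend $E'$ to a family of stable bundles with pull-back $E$. The centre of $w$ would then dominate $\Delta$, which is impossible. So $\pi^a\nabla$ reduces to a non-zero Higgs field for some $a>0$, where $\pi$ is a uniformizer. The $p$-th power of this field is the leading term of the $p$-curvature of $\nabla$, so it vanishes.
\end{proof}

The next proof uses Laumon's description of the nilpotent cone \cite{La}, and a Kodaira--Spencer computation of the kind used by Tamagawa \cite{Ta}.

\begin{lemma}\label{generic}
On the geometric generic curve of genus $g$, every wobbly divisor is persistent.
\end{lemma}

\begin{proof}
The curve is defined over the separable closure $K$ of the function field of the moduli space of curves.

\emph{A wobbly divisor is defined over $K$.} Let $\vartheta$ be a nilpotent Higgs field on $E$. Let $\mathfrak n\subset\mathfrak p\subset\mathcal End(E)$ be the nilpotent and parabolic subalgebras defined by the flag $\ker\vartheta^i$. Deformations of the triple $(E,\text{flag},\vartheta)$ are governed by the complex ${\rm ad}\,\vartheta:\mathfrak p\to\mathfrak n\otimes\Omega_X$. This map is generically surjective, so $\mathbb H^2=0$. The stack of triples for which it is generically surjective is therefore smooth over $K$, of dimension
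$$-\chi(\mathfrak p)+\chi(\mathfrak n\otimes\Omega_X)=r^2(g-1).$$
This is the dimension of the stack of all bundles. Since $p\nmid r$, the part with trivial determinant is smooth as well. Over a stable bundle, a non-zero $\vartheta$ can be rescaled, so no component with $\vartheta\neq0$ dominates $S$. A wobbly divisor is thus the image of a component, and is geometrically integral over $K$.

\emph{Every geometrically integral divisor $\Delta$ over $K$ is persistent.} It is enough to show that $\Delta_1\not\subset R$, for then $\Delta^{[1]}$ is a divisor of the same kind. Suppose that $\Delta_1\subset R$. By \eqref{ram}, the geometric multiplicities of $\Delta|_T$ are at most $2<p$. Its $K$-components are then geometrically reduced, and have dense sets of $K$-points. We obtain $L\in J(K)$ such that $L_1\in\Theta_B$ and $M=F^*L_1$ is non-trivial.

The canonical connection on $M=F_{\rm abs}^*L$ is defined relative to $k$. So $H=H^1_{\rm dR}(X/K,M)$ carries a Gauss--Manin connection. The subspace $U=H^1(X_1,L_1)$ is spanned by the absolute Frobenius pull-backs of classes in $H^1(X,L)$, which are horizontal.

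Since $L_1\in\Theta_B$, the map $U\to H^1(M)=H/H^0(M\otimes\Omega_X)$ is neither injective nor surjective. Choose $0\neq\omega\in U\cap H^0(M\otimes\Omega_X)$, and choose $0\neq\eta\in H^0(M^{-1}\otimes\Omega_X)$ annihilating the image of $U$. For a derivation $\partial$ of $K$, the class $\nabla_\partial\omega$ lies in $U$. Its image in $H^1(M)$ is the product of $\omega$ with the Kodaira--Spencer class of $\partial$. These classes span $H^1(X,\Omega_X^{-1})$, so $\omega\eta=0$ in $H^0(\Omega_X^{\otimes2})$. This is absurd.
\end{proof}

\subsection{From the generic curve to a general curve}
Persistence consists of infinitely many conditions. Lemma \ref{growth} reduces them to finitely many.

\begin{proposition}\label{wander}
For $X/\F_q$ in a dense open subset of the moduli space of curves, and for every $\Delta\in\Br(\Phi)$, the $\Phi^n(\Delta)$, $n\geq0$, are pairwise distinct divisors.
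\end{proposition}

\begin{proof}
The geometric generic curve is ordinary and non-hyperelliptic, and its Jacobian is simple \cite{Mo}. For each $\Delta\in\Br(V)$, choose a prime divisor $D\subset\Delta\cap T$. Neither $D$ nor any component of $\Theta_B$ is special. By Lemma \ref{growth}, there is an $n_0$ such that $\deg D^{[n]}>\deg R|_{T_1}$ for $n\geq n_0$. This $n_0$ depends only on degrees and on the number of components of the stabilizer of $D$.

Spread these finitely many objects out over a variety dominating the moduli space. After shrinking, every geometric fibre has the following properties.
\begin{itemize}
\item It satisfies the hypotheses of Proposition \ref{notT}.
\item The $\Delta$ remain prime divisors, and they include all the members of $\Br(V)$.
\item The $D$ remain prime and non-special, with the same degrees and numbers of stabilizer components.
\item The $\Delta^{[n]}$ are divisors for $n\leq n_0$.
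\end{itemize}
The last property holds for the generic curve by Lemmas \ref{kinds} and \ref{generic}. For $n\geq n_0$, the variety $\Delta^{[n]}\cap T$ contains $D^{[n]}$, so the twist of $\Delta^{[n]}$ is not contained in $R$. By induction, every $\Delta$ is persistent on every fibre.

Now let $X/\F_q$ be such a fibre. By \eqref{comp}, each member of $\Br(\Phi)$ is of the form $\Delta^{[i]}$. Its image under $\Phi^n$ is a Galois conjugate of $\Delta^{[i+nN]}$, hence a divisor. If this orbit were finite, it would contain a periodic divisor $\Delta'$. Then $\Delta'\cap T$ would contain prime divisors of unbounded degree, and would equal $T$. This contradicts Proposition \ref{notT}.
\end{proof}

\section{The sheets of the Verschiebung near the trivial bundle}

\subsection{Good torsion points}
Let $\Lambda_n=\ker(V^n:J_n\to J)\cong(\Z/p^n\Z)^g$. A point $y\in\Lambda_1$ gives an embedding $y\subset F_*\O_X$, locally generated by a function $f$, and a form $\omega_y=df/f$. As $X$ is ordinary, this induces an isomorphism $\Lambda_1\otimes k\cong H^0(\Omega_X)$. The form $\omega_y$ annihilates the image of $H^1(y)\to H^1(\O_X)$. Indeed, $f\omega_y$ is exact, and $H^1(B)\to H^1(\Omega_X)$ is zero.

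Call $u\in\Lambda_n$ \emph{good} if it has order $p^n$ and both maps $H^1(u^{\pm2})\to H^1(\O_X)$ are injective. Both images are then the hyperplane annihilated by $\omega_u:=\omega_{V^{n-1}(u)}$. Call a pair $(u,v)$ \emph{good} if $u$ and $v$ are good and $\omega_u,\omega_v$ are linearly independent.

\begin{lemma}\label{good}
For $X$ in a dense open subset of the moduli space, and for every $n\geq1$, more than half of the pairs in $\Lambda_n^2$ are good.
\end{lemma}

\begin{proof}
The divisor $\Theta_B$ contains at most $Cp^{j(g-1)}$ points of $J_1[p^j](k)$, where $C=3^{g-1}(p-1)\,g!$. To see this, intersect it with the pull-backs by $V^j$ of $g-1$ general very ample divisors of class $3\theta$ through $0$. Choose $j_0\geq1$ with $\sum_{j>j_0}Cp^{-j}<1/10$.

We claim that, for general $X$, the divisor $\Theta_B$ is smooth at the points of order $p$, and contains no point of order $p^j$ with $2\leq j\leq j_0$. The formation of $\Theta_B$ extends to semistable families and commutes with base change \cite[\S1.1]{To}. On a chain of $g$ ordinary elliptic curves, it is the reduced locus where some coordinate has order exactly $p$. This locus is smooth at a point of order $p$ with a single non-zero coordinate. For $j\geq2$, it misses a point whose coordinates all have order $p^j$.

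The generic curve therefore has one point of each order with the required property. Its Galois group acts on the $p^j$-torsion points through ${\rm GL}_g(\Z/p^j\Z)$ surjectively \cite{Ek}. So all points of these orders have the property, and the claim follows by openness.

The map $H^1(u^{\pm2})\to H^1(\O_X)$ is a composite of $n$ Frobenius maps, at points of orders $p^n,\dots,p$. At a point $y$ of order $p$, smoothness gives $h^0(B\otimes y)=1$. The map is then injective, by the exact sequence
$$0\to H^0(\O_X)\to H^0(B\otimes y)\to H^1(y)\to H^1(\O_X).$$
At a point of higher order, it is bijective unless the point lies on the relevant twist of $\Theta_B$. Hence the elements of order $p^n$ that are not good form less than a tenth of $\Lambda_n$. The proportion of good pairs is at least $(1-p^{-g})(1-p^{1-g})-1/5>1/2$.
\end{proof}

\subsection{Rational pairs of sheets}
On the Jacobian, the fibre product of $V^n$ with itself has one component for each element of $\Lambda_n$, and the Galois group permutes them. We show that on $S$ most of these components merge into one.

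\begin{proposition}\label{pairs}
Let $X/\F_q$ be as in Lemma \ref{good}. For every $n\geq1$, the fibre product of $V^n:S_n\dashrightarrow S$ with itself has a geometrically irreducible component that dominates $S$, is defined over $\F_q$, and is not contained in the fibre product of $V^{n-1}$ with itself.
\end{proposition}

\begin{proof}
For $a\in\Lambda_n$ and $t\in T_n$, put $t+a=(L_1a,L_2a^{-1},L_3,\dots,L_r)$. For general $t$, the map $V^n$ is \'etale at $E_t$ and at $E_{t+a}$. The pairs $(E_t,E_{t+a})$ therefore lie on a unique component $Z_a$ of $\cM_n\times_\cM\cM_n$, and this component dominates $\cM$. We claim that
\begin{equation}\label{flip}
Z_{v-u}=Z_{-v-u}\quad\text{for every good pair }(u,v).
\end{equation}

Assume first that $r=2$. Let $(U,0)\to\cM$ be a miniversal smooth chart at $\O_X^{\oplus2}$. Its tangent space is $\mathfrak{sl}_2\otimes H^1(\O_X)$, and we view its elements as linear maps $\xi:H^0(\Omega_X)\to\mathfrak{sl}_2$. The space $U'=U\times_\cM\cM_n$ is smooth, of the same dimension as $U$. Its fibre over $0$ contains the trivializations of $V^n(E_u)$ modulo ${\rm Aut}(E_u)$, where $E_u=u\oplus u^{-1}$. They form the quadric
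$$Q_u=\{s\in\mathfrak{sl}_2\mid\det s=-1\},$$
where $s$ is the endomorphism equal to $\pm1$ on $u^{\pm1}$.

Since $u$ is good, the tangent map of $U'\to U$ at $s$ has kernel $T_sQ_u$ and image $\{\xi\mid\xi(\omega_u)\in ks\}$. So $Q_u$ is an open subscheme of the fibre. Blow up $0\in U$ and its inverse image in $U'$. Over $Q_u$, the map on exceptional divisors is
$$\{(s,[\xi])\mid\xi(\omega_u)\in ks\}\longrightarrow\mathbb P(\mathfrak{sl}_2\otimes H^1(\O_X)).$$
Where $\det\xi(\omega_u)\neq0$, this is the \'etale double cover defined by $\sqrt{-\det\xi(\omega_u)}$. The map of blow-ups is \'etale at these points as well. The same holds for $v$.

The quadratic forms $\det\xi(\omega_u)$ and $\det\xi(\omega_v)$ are irreducible and not proportional. The fibre product $Y$ of the two double covers is thus irreducible. The fibre product of the blow-ups is smooth along $Y$, so exactly one of its components meets $Y$.

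Choose a general arc $t$ through $0\in J_n$, and let $\xi_0$ be the tangent vector of its image in $J$. Lift the family $V^n(E_t)$ to an arc of $U$. Its tangent vector is $s_0\otimes\xi_0$, where $s_0={\rm diag}(1,-1)$. The two arcs $(E_{t+u},E_{t\pm v})$ then specialize to the points $(s_0,\pm s_0,[s_0\otimes\xi_0])$ of $Y$. They lie on the same component, which proves \eqref{flip} for $r=2$.

For $r\geq3$, apply $E\mapsto(E\otimes L)\oplus L_3\oplus\dots\oplus L_r$ to both members of the rank $2$ pairs. Here $(L,L_3,\dots,L_r)$ runs through the irreducible variety $L^2L_3\cdots L_r=\O$. We get an irreducible family containing general pairs of both types in \eqref{flip}, and the claim follows.

Partition $\Lambda_n$ according to the component $Z_a$. The map $(u,v)\mapsto(v-u,-v-u)$ is bijective. So, by \eqref{flip} and Lemma \ref{good}, more than half of all pairs lie in a common class. Some class then contains more than half of $\Lambda_n$. This class is unique, hence Galois stable, and it contains an element of order $p^n$. Its component, restricted to stable bundles, is the required one.
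\end{proof}

\section{The proof of Theorem \ref{main}}

Let $X/\F_q$ satisfy the conclusions of Propositions \ref{wander} and \ref{pairs}, and put $\delta=\deg\Phi$.

\subsection{From geometry to monodromy}
The iterated preimages of the generic point of $S/\F_q$ form a rooted tree, in which every vertex has $\delta$ children. A vertex $v$ generates over $k$ a field $K_v\cong k(S)$. Let $L_j$ be the compositum of the $K_v$ of level $j$, and let $\Gamma$ be the Galois group of $\bigcup L_j$ over $\F_q(S)$. The constants give an exact sequence
$$1\longrightarrow G\longrightarrow\Gamma\longrightarrow\hat\Z\longrightarrow1.$$
The group $G$ is transitive on each level. Let $G_j\subset G$ be the kernel of its action on level $j$. The descendants of $v$ form a copy of the whole tree. This gives a homomorphism $\Gamma_v\to\Gamma$ from the stabilizer of $v$, compatible with the maps to $\hat\Z$.

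\begin{lemma}\label{mix}
There is an integer $\kappa$ such that $G_j\cap\Gamma_v\to G$ is surjective for every $j$ and every vertex $v$ of level $n\geq j+\kappa$.
\end{lemma}

\begin{proof}
Let $\Delta,\Delta'\in\Br(\Phi)$. By Proposition \ref{wander}, an equality $\Phi^a(\Delta)=\Phi^b(\Delta')$ determines $a-b$. Choose $\kappa\geq1$ larger than all these differences.

Let $L'$ be the field generated over $k$ by the descendants of $v$ of some given level. By \eqref{comp}, $L'/K_v$ ramifies only along divisors $\Phi^i(\Delta)$ with $\Delta\in\Br(\Phi)$. Such a divisor lies over the divisor $\Phi^{n+i}(\Delta)$ of $L_0$. The latter is not in $\Br(\Phi^j)$, so $L_jK_v/K_v$ is unramified along $\Phi^i(\Delta)$.

Thus $L'\cap L_jK_v$ is unramified over $K_v$ in codimension $1$. By purity and Lemma \ref{simply}, it equals $K_v$. Since $L'/K_v$ is Galois, this proves the lemma.
\end{proof}

\begin{lemma}\label{many}
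For every $\ell\geq1$, each coset of $G$ in $\Gamma$ contains an element fixing more than $\ell$ vertices of level $\ell$.
\end{lemma}

\begin{proof}
The average number of fixed points over a coset $\gamma G$ is the number of $G$-orbits preserved by $\gamma$. On level $\ell$, this number is $1$. On pairs of vertices of level $\ell$, it is at least $\ell+1$: take the diagonal and the components given by Proposition \ref{pairs} for $n=N,2N,\dots,\ell N$. So the number of fixed vertices has mean $1$ and second moment at least $\ell+1$.
\end{proof}

\subsection{Fixed vertices}

\begin{proposition}\label{fpp}
In every coset $C$ of $G$ in $\Gamma$, the elements that fix a vertex on each level have measure zero.
\end{proposition}

\begin{proof}
By Lemma \ref{mix}, the $G_j$-orbits on the levels beyond $j+\kappa$ are the inverse images of the orbits on level $j+\kappa$. The latter have at most $\delta^\kappa$ elements each. For random $\gamma\in C$, let $Y_j$ be the number of these orbits that $\gamma$ preserves. It depends only on $\gamma G_j$.

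The group $G_j$ permutes transitively the $G_{j+1}$-orbits contained in a given $G_j$-orbit. Averaging over $\gamma G_j$ shows that $(Y_j)$ is a martingale. Its values are non-negative integers, so it is almost surely eventually constant.

Fix $s\geq1$ and put $\ell=s\delta^\kappa$. Condition on a coset $\gamma G_j$ with $Y_j\geq1$, and choose a vertex $v$ of level $j+\kappa$ in a preserved orbit. The probability that $\gamma$ fixes $v$ is at least $\delta^{-\kappa}$. Given this event, the image of $\gamma$ under $\Gamma_v\to\Gamma$ is uniformly distributed in $C$, by Lemma \ref{mix}. By Lemma \ref{many}, with probability at least $1/(\delta^\ell)!$, the element $\gamma$ fixes more than $\ell$ vertices of level $j+\kappa+\ell$. In that case $Y_{j+\ell}>s$.

These lower bounds do not depend on $j$. So the probability that $Y_j$ is eventually equal to $s$ is zero, and almost surely $Y_j=0$ for large $j$. Such an element fixes no vertex of level $j+\kappa$.
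\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $c\in\hat\Z$, let $f_n(c)$ be the measure of the set of elements over $c$ that fix a vertex of level $n$. The functions $f_n$ are locally constant. By Proposition \ref{fpp}, they decrease to $0$ pointwise. By Dini's theorem, they do so uniformly.

An \'etale trivializable bundle comes from a representation with values in ${\rm GL}_r$ of a finite field, so it is periodic under $F_{\rm abs}^*$. It is also defined over a finite field, so it is periodic under $\Phi$. If its class lies in $S(\F_{q^m})$, then for every $n$ this class has an $\F_{q^m}$-rational preimage under $\Phi^n$.

For fixed $n$, the map $\Phi^n$ is finite \'etale over a dense open subset of $S$. By the Lang--Weil estimates and the Chebotarev theorem, the proportion of points of $S(\F_{q^m})$ with a rational preimage is $f_n(m)+O_n(q^{-m/2})$. The upper limit of the ratio in the theorem is therefore at most $\sup f_n$ for every $n$, so it is $0$.

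Finally, if the $n$-th Frobenius pull-back of $E$ is \'etale trivializable, then so is $\Phi^n(E)$. Outside a proper closed subset, the fibres of $\Phi^n$ have at most $\delta^n$ points. This gives the second assertion.
\end{proof}

\end{document}
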